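\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\PSL}{\mathrm{PSL}}\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hom}{\mathrm{Hom}}\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Aut}{\mathrm{Aut}}\newcommand{\F}{\mathbb F}
\newcommand{\bG}{\mathbf G}\newcommand{\bK}{\mathbf K}\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}\newcommand{\bX}{\mathbf X}\newcommand{\bY}{\mathbf Y}
\newcommand{\g}{\mathfrak g}\newcommand{\z}{\mathfrak z}

\begin{document}
\title[Maximal $\PSL_2$ subgroups]{A Short Determination of the Maximal $\PSL_2$ Subgroups of $F_4$, $E_6$ and $E_7$ in Defining Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Craven determined the maximal subgroups with socle $\PSL_2(p^a)$ of the almost simple groups of types $F_4$, $E_6$, ${}^2\!E_6$ and $E_7$ in characteristic $p$, with possible exceptions $p^a=7,8,25$ for $E_7$. We give a short proof that needs no computer and no enumeration of feasible composition factors. It also removes the exceptions $7$ and $8$.
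\end{abstract}
\maketitle

\section{Introduction}

The work of Aschbacher and Scott \cite{AS} makes the almost simple groups the central case in the study of maximal subgroups of finite groups. For the exceptional groups of Lie type, subgroups $\PSL_2(p^a)$ in the defining characteristic have been particularly resistant. Seitz and Testerman \cite{ST} dealt with large $p$, and Liebeck and Seitz \cite{LS98}, with a computation of Lawther \cite{La14}, dealt with large $p^a$. Magaard \cite{Ma} treated $F_4$ for $p\geq5$, and Aschbacher treated most of $E_6$ in unpublished work. Craven's memoir \cite{Cr}, together with a theorem of Burness and Testerman \cite{BT}, settled the groups other than $E_8$, apart from three values of $p^a$. We prove that result in the following form.

\begin{theorem}\label{main}
Let $\bar G$ be almost simple with socle $G=F_4(p^b)$, $E_6(p^b)$, ${}^2\!E_6(p^b)$ or $E_7(p^b)$, and let $H\cong\PSL_2(p^a)$ be a simple subgroup of $G$. If $N_{\bar G}(H)$ is almost simple and maximal in $\bar G$, then one of the following holds:
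\begin{enumerate}
\item $G=F_4(p^b)$, $p\geq13$ and $a=b$, with one conjugacy class;
\item $G=E_7(p^b)$, $p\geq17$ and $a=b$, with one class for $p=17$ and two for $p\geq19$;
\item $G=E_7(p^b)$ and $a=7b$, with one class;
\item $G=E_7(5^b)$ and $p^a=25$.
\end{enumerate}
In (1) and (2) the subgroup comes from an algebraic $A_1$, and in (3) from $A_1^7$.
\end{theorem}

In \cite{Cr} the last case also allows $p^a=7,8$, and these two values are still listed as possibilities in \cite{GGL}. We add nothing for $p^a=25$ in $E_7$.

The proof in \cite{Cr} lists by computer the possible composition factors of $H$ on the minimal module, and analyses them in turn. We retain its framework, which goes back to \cite{LS98}: one looks for an $H$-invariant subspace with positive-dimensional stabilizer in the algebraic group. We find the subspace in three ways.
\begin{enumerate}
\item It is enough that the subspace is not stable in the sense of geometric invariant theory. This is an inequality for a single cocharacter.
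\item A small simple submodule of the Lie algebra yields an invariant subalgebra that is abelian or $\mathfrak{sl}_2$. In characteristic $2$, a submodule of least dimension is always abelian modulo the centre.
\item A Sylow $p$-subgroup of $H$ lies on a polynomial curve in the algebraic group. If the curve has degree less than $p^a$ on a submodule, then it stabilizes that submodule.
\end{enumerate}
Kempf's theorem is a familiar tool for subgroups of reductive groups; see \cite{BMR,LMS}. Invariant subalgebras were used by Ryba \cite{Ry} and in \cite{Cr}. The curves in (3) come from the saturation of Serre and Seitz \cite{Se}, and our factorization of them is modelled on \cite{SFB}. No result of \cite{Cr}, \cite{BT}, \cite{LS98} or \cite{La14} is used.

Sections \ref{s:not} to \ref{s:sub} set up these tools. Sections \ref{s:2} to \ref{s:5} place $H$ in a positive-dimensional subgroup, for $p=2$, $p=3$ and $p\geq5$ in turn. Section \ref{s:end} takes account of automorphisms and completes the proof.

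\section{Notation and Preliminaries}\label{s:not}

Let $k=\overline{\F}_p$, let $\bG$ be simply connected of type $F_4$, $E_6$ or $E_7$ over $k$, and let $q=p^a\geq4$. From now on $H$ is the image of a non-trivial homomorphism $\rho:\SL_2(q)\to\bG$ with $\rho(-1)$ central. Every $\PSL_2(q)$ in the adjoint group arises in this way. Fix a generator $\alpha$ of $\F_q^\times$ and put
\[u(c)=\rho\begin{pmatrix}1&c\\0&1\end{pmatrix},\qquad t=\rho\begin{pmatrix}\alpha&0\\0&\alpha^{-1}\end{pmatrix},\qquad w=\rho\begin{pmatrix}0&1\\-1&0\end{pmatrix}.\]
Let $U=u(\F_q)$ and $B=U\langle t\rangle$. A vector has \emph{$t$-weight} $m$ if $t$ acts on it as $\alpha^m$. We may \emph{twist} $\rho$ by a field automorphism without changing $H$.

Write $\g=\Lie(\bG)$, $\z$ for its centre, $\bar\g=\g/\z$, and $\g^e$ for the centralizer of $e\in\g$. The centre is a line for $(\bG,p)=(E_6,3),(E_7,2)$, and is zero otherwise. For odd $p$, $\bar\g$ has a non-degenerate invariant form. The minimal module $M$ has dimension $26$ ($25$ if $p=3$), $27$ or $56$.

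A cocharacter $\lambda$ grades each $\bG$-module $V=\bigoplus V_j$. The \emph{degree} $\deg_\lambda v$ of $v\neq0$ is the largest $j$ with $v\in V_{\geq j}$, and $v_j$ is then its \emph{leading term}. The degree of a subspace $W$ is that of a generator of the line $\Lambda^{\dim W}W$. It is at least the sum of the degrees of any basis of $W$. For $j>0$, let $\bU_{\geq j}$ be generated by the root subgroups of degree at least $j$.

The simple $\SL_2(q)$-modules are the $L(m)=\bigotimes_iL(r_i)^{[i]}$, where $m=\sum_{i<a}r_ip^i$ and $0\leq r_i<p$. We call the $r_i$ the \emph{digits}. Write $T(n)$ for the tilting module of $\SL_2$ of highest weight $n$.

\begin{lemma}\label{mods} Let $p$ be odd.
\begin{enumerate}
\item \cite{AJL} If $a\geq2$, a simple module with non-zero $1$-cohomology has dimension $2p-2$. For $\PSL_2(25)$, two simple modules with a non-split extension have dimensions of opposite parity.
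\item \cite{BS}, \cite[\S2]{BP} Let $I_j$ be induced from the character of $B$ of $t$-weight $2p^j$, so that each $U$-fixed vector of this weight generates a quotient of $I_j$. It is a twist of $I_0$, which is uniserial. From the top, the factors of $I_0$ are $L(2)$; for $1\leq m<a$, a module with $r_0=1$, $r_{a-m}=p-2$, $r_i=p-1$ for $i>a-m$, and other digits zero; and $L(q-3)$.
\item Let $e\in\mathfrak{sl}_2$ be the raising operator. If $n<p$ then $T(n)=L(n)$. If $p\leq n\leq2p-1$ then $T(n)$ is free over $k[e]/(e^p)$, and $\ker e$ has weights $n$ and $2p-2-n$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{red} If $p$ is odd then $H$ is reducible on $M$.\end{lemma}
\begin{proof}
On a simple module, a semisimple element of $\SL_2(q)$ of order $3$ or $4$ has trace $0$ or $\pm1$. On $M$, involutions of $E_6$ have trace $3$ or $-5$. For $p\geq5$, involutions of $F_4$ have trace $2$ or $-6$, and elements of order $3$ in $E_7$ have trace $20$, $2$, $-7$ or $-25$. For $p=3$ no simple module has dimension $25$ or $56$.
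\end{proof}

\section{Maximal Subgroups and Subspace Stabilizers}

Let $\Aut^+(\bG)$ be generated by the inner, field and graph automorphisms, including the exceptional one of $F_4$ for $p=2$. Let $\Gamma$ be the normalizer of $H$ in this group. Apart from the exceptional automorphism, its elements act semilinearly on $\g$.

We call $H$ \emph{Lie imprimitive} if it lies in a proper closed subgroup of positive dimension, and \emph{strongly imprimitive} if that subgroup can be chosen $\Gamma$-stable. A subgroup is \emph{$\bG$-irreducible} if it lies in no proper parabolic subgroup. Our goal is the following.

\begin{theorem}\label{alg}
Unless $\bG=E_7$ and $q=25$, the subgroup $H$ is strongly imprimitive.
\end{theorem}

We quote these results on subgroup structure.

\begin{theorem}\label{known}\leavevmode
\begin{enumerate}
\item \cite[Proposition 2.2, Remark 2.4]{LMS} If $H$ is not $\bG$-completely reducible, it lies in a $\Gamma$-stable proper parabolic subgroup.
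\item \cite{LS04} A maximal positive-dimensional subgroup of $\bG$ has soluble component group, unless it is the normalizer of a maximal torus or is $A_1^7.\PSL_3(2)$ in $E_7$.
\item \cite{LS04,LSS} Suppose that a maximal subgroup of $\bar G$ has socle $\PSL_2(p^a)$ and normalizes a proper positive-dimensional subgroup stable under the Frobenius map. Then it is as in Theorem \ref{main}(1)--(3).
\item An irreducible $\PSL_2(q)$ in an adjoint group of classical type or type $G_2$ lies in a connected subgroup of type $A_1$. For $G_2$ see \cite{St}. For classical groups, apply Steinberg's restriction theorem to the natural module, decomposed as in \cite[Lemma 2.2]{LT}.
\item \cite[Corollaries 1, 2]{Th} If $p=2$, a $\bG$-irreducible $A_1$ lies in $B_4<F_4$ or $A_1D_6<E_7$. If $p=3$, it lies in $B_4$ or $A_1C_3$ in $F_4$, in $C_4<E_6$, or in $A_1D_6<E_7$.
\item \cite{LS03,MT} If $p\geq5$, a homomorphism $\SL_2\to\bG$ with irreducible image is a product $\prod_i\phi_i\circ F^{n_i}$. Here $F$ is the Frobenius map, the $n_i$ are distinct, and the $\phi_i$ are commuting optimal homomorphisms, whose images are good $A_1$ subgroups.
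\end{enumerate}
\end{theorem}

If $H$ lies in a proper Levi subgroup then $HC_\bG(H)^\circ$ shows that it is strongly imprimitive. By (1), therefore, \textbf{we assume from now on that $H$ is $\bG$-irreducible}. Kempf's theorem \cite{Ke} says that the stabilizer of a vector with non-closed orbit lies in a proper parabolic subgroup. So every $H$-fixed vector in a $\bG$-module has closed orbit.

\begin{proposition}\label{git}
Let $\lambda\neq0$ be a cocharacter, and let $\mathcal S$ be a set of $H$-submodules of a $\bG$-module, each of non-negative degree. Their common stabilizer has positive dimension. In particular, $H$ is Lie imprimitive if some member of $\mathcal S$ is not $\bG$-invariant.
\end{proposition}
\begin{proof}
We may take $\mathcal S$ finite. Let $v$ be the direct sum of generators of the top exterior powers of its members. As $H$ is perfect it fixes $v$, so the orbit of $v$ is closed. The limit $\lim_{\tau\to0}\lambda(\tau)v$ exists by hypothesis. It lies in the orbit of $v$ and is fixed by $\lambda$.
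\end{proof}

\begin{lemma}\label{fix}
Suppose that $H$ fixes a non-zero vector in the Lie algebra of the adjoint group. If $(\bG,p)=(F_4,2)$, suppose that this vector lies in the short root ideal. Then $H$ is strongly imprimitive.
\end{lemma}
\begin{proof}
The fixed points form a restricted subalgebra with no non-zero nilpotent element, since such an element has non-closed orbit. So this subalgebra is toral. Its centralizer $\mathbf C$ is proper, $\Gamma$-stable, and contains $H$ and a maximal torus.

For $(F_4,2)$ use the fixed points on the short root ideal. Then $\mathbf C$ contains a long root $D_4$, and is stable under a subgroup of index at most $2$ in $\Gamma$. The intersection of its $\Gamma$-conjugates has dimension at least $28+28-52$.
\end{proof}

\begin{lemma}\label{poly}
Let $\varphi:k\to\bG$ be a one-parameter subgroup extending $u$, and let $W$ be an $H$-submodule of a $\bG$-module. If $\varphi(c)x$ has degree less than $q$ in $c$ for all $x\in W$, then $\varphi(k)$ stabilizes $W$. In particular, if $p$ is odd and $\varphi(c)$ has degree less than $q$ on $M$, then $H$ is Lie imprimitive.
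\end{lemma}
\begin{proof}
Modulo $W$, the polynomial $\varphi(c)x$ has $q$ roots. The last statement uses Lemma \ref{red}.
\end{proof}

\section{Nilpotent and Unipotent Elements}

Let $\mathcal N=\{e\in\g:e^{[p]}=0\}$. We take the classification of orbits, their centralizers and their weighted diagrams from \cite{LS12}. The orbits in $\mathcal N$ for $p=2,3$ are given in \cite{VI}, and the orders of unipotent elements can be read from \cite{La95}. To each non-zero $e\in\mathcal N$ we attach a cocharacter $\lambda$ with $e\in\g_2$.

\subsection{Characteristic 2}
Here $e$ is a sum of root vectors for mutually strongly orthogonal roots, and $\lambda$ is the sum of their coroots.

\begin{lemma}\label{n2}
If $\bG=E_7$ then $\g^e\leq\g_{\geq-2}$. In all cases, either $\ker e|_M\leq M_{\geq0}$, or $\bG=E_7$ and $M$ is free over $k[e]/(e^2)$.
\end{lemma}
\begin{proof}
Embed $\bG$ in $E_7$, so that $e$ is supported on a set $S$ of factors of $A_1^7$. These factors are the points of a Fano plane. The $56$-dimensional module is the sum, over the lines, of the tensor products of the corresponding three natural modules.

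If $S$ contains a line then it meets every line, and $e$ acts freely. This cannot happen for $F_4$ or $E_6$, which have trivial summands on this module. Otherwise each summand involves at most two members of $S$, and $\ker e$ has no negative degrees.

Finally, $\Lie(E_7)$ is the sum of a part with degrees $0,\pm2$ and of tensor products of four natural modules. On these, $e$ is injective in degrees $-3$ and $-4$.
\end{proof}

\subsection{Characteristic 3}
Each non-zero $e\in\mathcal N$, and each element of order $3$, is regular in a Levi subgroup $\bK$ with simple factors of types $A_1$ and $A_2$. Let $\lambda$ come from the principal $\SL_2$ of $\bK$. Its weights on $M$ are at most $4$. So are its weights on $\g$, unless $\bK$ has type $\tilde A_2A_1$ or $A_2A_2A_1$, when $5$ occurs. In that case we call $e$ \emph{large}.

For large $e$, let $\bG_1=\bG$ if $\bG\neq E_7$, and otherwise let $\bG_1$ be an $E_6$ containing $[\bK,\bK]$. Let $\eta$ be the fundamental coweight of $\bG_1$ centralized by $\bK$.

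\begin{lemma}\label{n3}
If $e$ is not large then $\g^e\leq\g_{\geq0}$. If $e$ is large, the part of $\g^e$ of negative $\lambda$-degree is spanned by two vectors of $\Lie(\bG_1)$, with $(\lambda,\eta)$-degrees $(-1,\pm1)$. Moreover, for $\nu=\lambda+\eta$ or $\lambda-\eta$, the part of $\g^e$ of negative $\nu$-degree lies in $\Lie(\bG_1)$ and has $\nu$-degree $-2$.
\end{lemma}
\begin{proof}
Since $[\bK,\bK]$ is simply connected, $\mathrm{ad}\,e$ is injective on the negative part of $\Lie(\bK)$. The other $Z(\bK)^\circ$-weight spaces of $\g$ are tensor products of natural modules, their duals and their symmetric squares. They are therefore tilting for the principal $\SL_2$, and Lemma \ref{mods}(3) gives the first statement.

Let $e$ be large. The $\eta$-degrees $\pm1,\pm2,\pm3$ of $\Lie(\bG_1)$ are respectively
\[T(5)\oplus T(3)^{\oplus m},\qquad T(4)\oplus L(2)^{\oplus(m-1)},\qquad L(1),\]
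where $m=1$ for $F_4$ and $m=2$ for $E_6$. In $E_7$ there are also two $27$-dimensional modules. Their $\eta$-degrees $0,\pm1,\pm2$ are $T(4)\oplus L(2)$, $T(3)$ and $L(2)$. Now apply Lemma \ref{mods}(3) again.
\end{proof}

Consider any $\lambda$ with weights at most $5$ on $\g$ and at most $4$ on $M$. Then $\bU_{\geq2}$ has class at most $2$. So the exponential map of characteristic zero is defined over $\mathbb Z_{(3)}$, and reduces to an isomorphism $\exp:\g_{\geq2}\to\bU_{\geq2}$ that is equivariant for the parabolic subgroup of $\lambda$.

Two such parabolic subgroups share a maximal torus, and both maps restrict to the exponential map of the intersection of the two groups $\bU_{\geq2}$. Hence they glue to a $\bG$-equivariant bijection from $\mathcal N$ onto $\{v:v^3=1\}$. The one-parameter subgroup $\exp(ce)$ has tangent vector $e$. It has degree at most $4$ on $M$, since the coefficient of $c^n$ raises $\lambda$-degree by at least $2n$.

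\begin{lemma}\label{f3}
There are linearly independent $U$-fixed vectors $e_1,\dots,e_d\in\mathcal N$, of $t$-weights $2\cdot3^{i_1},\dots,2\cdot3^{i_d}$, such that the groups $\exp(ke_m)$ commute and
\[u(c)=\prod_m\exp(c^{3^{i_m}}e_m)\qquad(c\in\F_q).\]
\end{lemma}
\begin{proof}
Let $\bV$ be generated by the $\exp(ke)$ for those $e\in\mathcal N$ fixed by $C_\bG(U)$. It contains $U$, is normalized by $t$, and lies in the abelian group $C_\bG(C_\bG(U))$. So it is a vector group, and $\Lie(\bV)\subseteq\mathcal N$ is fixed by $C_\bG(U)$.

Exponentiating a basis of $t$-eigenvectors of $\Lie(\bV)$ gives a $t$-equivariant isogeny $k^n\to\bV$. By Maschke's theorem $u$ lifts equivariantly to $k^n$. Each coordinate of the lift is an additive function on $\F_q$ and an eigenfunction for $t$, so it is a multiple of some $c^{3^i}$. Discard the zero coordinates and rescale.
\end{proof}

\subsection{Characteristic At Least 5}
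Let $\lambda$ be an associated cocharacter of $e$. By \cite{Se}, it lies in a good $A_1$ subgroup $\bX$, for which $\g$ is tilting with weights at most $2p-2$. Also $\g^e\leq\g_{\geq0}$ and $C_\bG(\bX)=C_\bG(e)\cap C_\bG(\lambda)$.

The module $M$ is tilting for $\bX$ as well. It is a summand of the Lie algebra of the next exceptional group, in which $\bX$ is good, unless $(\bG,p)=(E_7,5)$. In that case $\bX$ lies in a Levi subgroup with factors $A_n$ ($n\leq4$) and $D_4$, acting on their natural and spin modules with weights less than $5$. Then $M$ is a sum of tensor products of exterior powers $\Lambda^i$, $i<5$, of these modules.

The weighted diagrams give the following upper bounds for $E_7$.
\[\begin{array}{c|ccccccc}
p&5&7\ (\text{class }A_6)&7\ (\text{others})&11&13&17&\geq19\\\hline
\text{weights on }\g&8&12&10&18&22&26&34\\
\text{weights on }M&6&10&9&15&17&21&27
\end{array}\]
The bounds on $M$ pass to $F_4$ and $E_6$, which do not meet the class $A_6$. For $F_4$ and $p=5$ the bound is $4$. The class $A_6$ has connected centralizer modulo $Z(\bG)$, with reductive part $A_1$. For $p=7$, the modules for $\bX\times A_1$ are
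\begin{equation}\label{A6}
\begin{aligned}
\g&=\bigl((T(12)\oplus T(8))\otimes L(2)\bigr)\oplus\bigl(L(6)\otimes L(4)\bigr)\oplus T(10),\\
M&=\bigl(T(10)\otimes L(1)\bigr)\oplus\bigl(L(6)\otimes L(3)\bigr).
\end{aligned}
\end{equation}
Here we write $\eta$ for the coroot of the second $A_1$.

By \cite[\S4]{So} there is a canonical $\bG$-equivariant isomorphism of varieties $\exp:\mathcal N\to\{v:v^p=1\}$, defined over $\F_p$. The map $c\mapsto\exp(ce)$ is a root subgroup of $\bX$ with tangent vector $e$. Two elements of $\mathcal N$ commute if and only if their exponentials do.

\begin{lemma}\label{f5}
There are unique commuting $e_0,\dots,e_{a-1}\in\mathcal N$ with
\[u(c)=\prod_i\exp(c^{p^i}e_i)\qquad(c\in\F_q).\]
Consequently $e_i$ is fixed by $U$ and has $t$-weight $2p^i$, and $N_\Gamma(B)$ permutes the groups $\exp(ke_i)$.
\end{lemma}
\begin{proof}
Let $\mathfrak v\subseteq\mathcal N$ be a commutative subspace. Its exponentials generate a connected unipotent group, so some cocharacter $\mu$ is positive on $\mathfrak v$. For $e\in\mathfrak v$ and $x\in\mathfrak v\cap\g_{\geq j}$, we claim that in $\bU_{\geq j}/\bU_{>j}\cong\g_j$,
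\begin{equation}\label{cong}
\exp(x)\equiv x_j\qquad\text{and}\qquad\exp(e+x)\exp(-e)\equiv x_j.
\end{equation}
Write $\mu(\tau)e=\tau e(\tau)$ and $\mu(\tau)x=\tau^jx(\tau)$. In a faithful representation, $\exp(sx(\tau))$ is a polynomial in $s,\tau$ congruent to $1+sx(\tau)$ modulo $s^2$. Also
\[\exp(s'e(\tau)+sx(\tau))\exp(-s'e(\tau))\exp(-sx(\tau))\]
is a polynomial congruent to $1$ modulo $ss'$. Setting $s'=\tau$ and $s=\tau^j$ proves the claim. The same scaling shows that, for any cocharacter and any $x\in\mathcal N\cap\g_{\geq j}$, the coefficient of $c^n$ in $\exp(cx)$ raises degree by at least $nj$.

Now let $\mathfrak v$ consist of the elements of $\mathcal N$ fixed by $C_\bG(U)$. Then $\exp\mathfrak v$ is the $p$-torsion subgroup of the abelian group $C_\bG(C_\bG(U))$. So $\mathfrak v$ is a commutative subspace and $U\leq\exp\mathfrak v$.

Suppose that the required equation holds modulo $\bU_{\geq j}$. The leading term of the error is additive in $c$, so it equals $\sum c^{p^i}(x_i)_j$ with $x_i\in\mathfrak v\cap\g_{\geq j}$. By \eqref{cong}, replacing $e_i$ by $e_i+x_i$ gives the equation modulo $\bU_{>j}$. Existence follows by induction.

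The exponentials of a second solution $(e_i')$ centralize $U$, so all the $e_i$ and $e_i'$ commute. If $j$ is the least degree of the non-zero differences, \eqref{cong} gives $\sum c^{p^i}(e_i'-e_i)_j=0$ on $\F_q$, which is impossible. The consequences follow from uniqueness, since $N_\Gamma(B)$ acts on $U$ by maps $c\mapsto\kappa c^{p^j}$.
\end{proof}

\section{Invariant Subalgebras}\label{s:sub}

\begin{proposition}\label{ab}
If $H$ normalizes an abelian subalgebra of $\g$ not contained in $\z$, then $H$ is Lie imprimitive.
\end{proposition}
\begin{proof}
We may assume that the subalgebra is restricted. It is then the sum of a toral part and a nilpotent part, both $H$-invariant. If the toral part is non-central, its normalizer is proper and contains a maximal torus. Otherwise there is a commutative simple submodule $W\subseteq\mathcal N$. Each non-zero $e\in W$ has degree $2$ for its own cocharacter, and $W\leq\g^e$.

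If $p$ is odd, the negative degrees of $\g^e$ sum to at least $-2$, by Lemma \ref{n3} when $p=3$. So $\deg_\lambda W\geq0$, and Proposition \ref{git} applies.

Let $p=2$. If some non-zero $e\in W$ has $\ker e|_M\leq M_{\geq0}$, apply Proposition \ref{git} to the common kernel of $W$ on $M$, which is proper and non-zero. If not, then $\bG=E_7$ and every non-zero $e\in W$ acts freely on $M$, by Lemma \ref{n2}. By Dade's lemma \cite{Da}, $M$ is free over the restricted enveloping algebra of $W$, so $2^{\dim W}$ divides $56$. As $\dim W$ is a power of $2$, it is at most $2$. Lemma \ref{n2} now gives $\deg_\lambda W\geq2-2=0$.
\end{proof}

\begin{proposition}\label{small}
If $p$ is odd and $\bar\g$ has a non-zero $H$-submodule of dimension at most $4$, then $H$ is Lie imprimitive.
\end{proposition}
\begin{proof}
By Proposition \ref{ab} we may assume that every $H$-invariant abelian subalgebra of $\g$ is central. Take $W\leq\bar\g$ simple of dimension at most $4$. The bracket gives a non-zero map $\Lambda^2W\to\g$. So $W$ is a twist of $L(2)$ or of some $L(1)\otimes L(1)^{[i]}$, and $\Lambda^2W$ is a sum of twists of $L(2)$. After twisting, $Y=\Hom_H(L(2),\g)$ is non-zero.

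Identify $\Lambda^2L(2)$ with $L(2)$. The bracket then defines a quadratic map $Y\to Y$, sending $y$ to the map $x\wedge x'\mapsto[yx,yx']$. It has no non-trivial zero, so it defines an endomorphism of the projective space $\mathbb P(Y)$. Such an endomorphism has a fixed point. This gives an $H$-invariant subalgebra $\mathfrak s\cong\mathfrak{sl}_2$, with standard basis $e,h,f$ of $t$-weights $2,0,-2$.

The $H$-conjugates of $e^{[p]}$ centralize $\mathfrak s$, and hence each other. So $e^{[p]}$ is central, and it is zero: either $\z=0$, or $p=3$ and its $t$-weight is non-trivial. Let $\lambda$ be the cocharacter of $e$, and note that $h-d\lambda(1)\in\g^e$.

It suffices to find a cocharacter $\nu$ for which
\[e\in\g_2,\qquad\g^e\leq\g_{\geq-2},\qquad\deg_\nu h\geq0.\]
Indeed, $[e,f]=h$ then forces $\deg_\nu f\geq-2$, so $\deg_\nu\mathfrak s\geq0$ and Proposition \ref{git} applies. We may take $\nu=\lambda$ unless $p=3$ and $e$ is large.

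In that case the stabilizer of $ke$ is connected modulo $Z(\bG)$, with maximal torus $\lambda(k^\times)Z(\bK)^\circ$. We may assume that $t$ lies in this torus modulo $Z(\bG)$. It then acts on the $(\lambda,\eta)$-degree $(i,j)$ part of $\Lie(\bG_1)$ as $\alpha_1^i\beta^j$, for some $\beta$ and some $\alpha_1=\pm\alpha$.

If $\deg_\lambda h<0$, choose the sign of $\eta$ so that $h$ has a component of degree $(-1,1)$. Since $t$ fixes $h$, we get $\beta=\alpha_1$. Put $\nu=\lambda+\eta$. By Lemma \ref{n3}, $t$ acts as $\alpha^{-2}\neq1$ on the part of $\g^e$ of negative $\nu$-degree. So $h$ has no component there, as required.
\end{proof}

\section{The Proof in Characteristic 2}\label{s:2}

\begin{proposition}\label{p2}
If $p=2$ then $H$ is Lie imprimitive.
\end{proposition}
\begin{proof}
Again assume that every $H$-invariant abelian subalgebra is central. Let $\mathfrak c$ be an $H$-invariant subalgebra properly containing $\z$. Let $W=\tilde W/\z$ be a simple submodule of $\mathfrak c/\z$ of least dimension.

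Write $W=\bigotimes_{i\in I}L(1)^{[i]}$. The factors of $L(1)\otimes L(1)$ are $L(1)^{[1]}$ and two trivial modules. So $W\otimes W$ has exactly one factor of dimension $\dim W$, the twist of $W$, and all others are smaller. That factor does not occur in $\Lambda^2W$. By minimality, $[\tilde W,\tilde W]\leq\z$.

Since $\tilde W$ is not abelian, $\bG=E_7$, and the bracket defines a non-degenerate form on $W$. The elements $x^{[2]}$, for $x\in\tilde W$, centralize $\tilde W$ and hence each other, so they lie in $\z$. Now $\z$ acts on $M$ by non-zero scalars, so $M$ is a module for a Clifford algebra of $W$. Hence $2^{\dim W/2}$ divides $56$, and $\dim W$ is $2$ or $4$.

Take first $\mathfrak c=\g$. If $\dim W=2$, then $\tilde W$ has a basis $e,z,f$ with $e\in\mathcal N$ and $[e,f]=z\in\z$. By Lemma \ref{n2} the degrees of these are $2$, $0$ and at least $-2$. Proposition \ref{git} applies.

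Suppose that $\dim W=4$. Then $W$ acts on $\bar\g$ through a truncated polynomial algebra of dimension $16$, so its common kernel has dimension at least $132/16>4$. As the form on $W$ is non-degenerate, the preimage of this kernel is $\tilde W+C_\g(\tilde W)$. So we may repeat the argument with $\mathfrak c=C_\g(\tilde W)$, obtaining a non-degenerate $W'$ of dimension at least $4$. The Clifford algebra of $W\oplus W'$ then shows that $16$ divides $56$, a contradiction.
\end{proof}

\section{The Proof in Characteristic 3}\label{s:3}

\begin{proposition}\label{p3}
If $p=3$ then $H$ is Lie imprimitive.
\end{proposition}
\begin{proof}
By Proposition \ref{small} and self-duality, we may assume that every simple submodule and quotient of $\bar\g$ has dimension greater than $4$. Note that $\dim\bar\g$ is $52$, $77$ or $133$, so it is prime to $3$.

\medskip\noindent\textbf{Case $a=2$}: The only remaining simple module is the projective Steinberg module. So $9$ divides $\dim\bar\g$, a contradiction.

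\medskip\noindent\textbf{Case $a=3$}: Put $S=L(2)^{[2]}$. The remaining simple modules are the Steinberg module and the twists of $L(6)\otimes S$ and $L(4)\otimes S$. The projective covers of these two are $T(10)\otimes S$ and $T(12)\otimes S$ \cite{AJL}. For the algebraic group, the composition factors are
\begin{align*}
T(10)&:\quad L(6)^2,\ L(4)^2,\ L(10),\\
T(12)&:\quad L(6)^2,\ L(4)^4,\ L(10)^2,\ L(12),\ L(0)^2.
\end{align*}
On tensoring with $S$, the modules $L(10)$, $L(12)$ and $L(0)$ give only $H$-factors of dimension at most $4$. So there are no non-zero maps between these projectives and their non-trivial twists. Between the two projectives themselves, the spaces of homomorphisms have dimensions $2,2,2,4$.

The Weyl factors of $T(10)$ are $10,6$, and those of $T(12)$ are $12,10,6,4$. So the spaces of $\SL_2$-homomorphisms between $T(10)$ and $T(12)$ have the same dimensions. Hence every map between sums of the two projectives has the form $\phi\otimes1_S$, and its rank is divisible by $3$.

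But $\bar\g$ is the image of a map from its projective cover to its injective hull. By the above, this is a direct sum of twists of such maps and a map between sums of Steinberg modules. So $3$ divides $\dim\bar\g$, a contradiction.

\medskip\noindent\textbf{Case $a\geq4$}: Take $e_1,\dots,e_d$ as in Lemma \ref{f3}. Their images in $\bar\g$ are independent. Let $Y$ be the submodule that they generate, and let $R$ be the sum of the radicals of the submodules that they generate individually.

By Lemma \ref{mods}(2), the top three factors of $I_j$ have dimensions $3,4,12$. Each occurs once in $I_j$ and in no other $I_{j'}$. Each occurs in every non-zero image of $I_j$ in $\bar\g$, because $\bar\g$ has no small submodules. This applies to every non-zero combination of the $e_m$ of a given weight. Hence $Y$ has at least $d$ factors of each of these dimensions, so $\dim Y\geq19d$ and $\dim R\geq16d$.

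The socle of $I_{j'}^*$ is $3$-dimensional, and the only $3$-dimensional factor of $I_j$ is its top. So every invariant pairing of $I_j$ with $I_{j'}$ kills the radical, and $R\perp Y$. Thus $35d\leq133$ and $d\leq3$.

As $a>d$, we may twist so that some $i_m$ is $0$ and none is $a-1$. The product in Lemma \ref{f3} then has degree at most $4+8\cdot3^{a-2}<q$ on $M$, and Lemma \ref{poly} applies.
\end{proof}

\section{The Proof in Characteristic At Least 5}\label{s:5}

\subsection{Prime Fields}
If $q=5$, both factors of $I_0$ are $L(2)$. So the vector $e_0$ of Lemma \ref{f5} yields a $3$-dimensional submodule, and $H$ is Lie imprimitive by Proposition \ref{small}.

\begin{proposition}\label{prime}
If $q=p\geq7$ then $H$ is strongly imprimitive.
\end{proposition}
\begin{proof}
By Lemma \ref{fix} we may assume that $H$ fixes no non-zero vector of $\g$. Write $u=u(1)=\exp e$ and $f=we$. Choose the cocharacter $\lambda$ of $e$ to commute with $t$. Then $t=\lambda(\alpha)s$, where $s$ centralizes the good subgroup $\bX$. The operator $u-1$ raises degree by at least $2$, with leading term $\mathrm{ad}\,e$.

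The module $kHe$ is spanned by $e$ and the $(u-1)^if$, and is either $L(2)$ or $I_0$. Its socle $W$ is $\Gamma$-stable by Lemma \ref{f5}. So by Proposition \ref{git} we are done if $\deg_\lambda W\geq0$. Put $n=-\deg_\lambda f$.

If $kHe=L(2)$, then $(u-1)^2f$ is a multiple of $e$. Were $n\geq3$, the leading term of $f$ would be killed by $(\mathrm{ad}\,e)^2$, giving a vector of negative degree in $\g^e$. So $n\leq2$ and $\deg_\lambda W\geq0$.

If $kHe=I_0$, then $W=L(p-3)$. It has a basis consisting of $(u-1)^2f-\kappa e$, for some scalar $\kappa$, and the $(u-1)^if$ for $3\leq i<p$. If $n\leq p+1$, their degrees are at least $-(p-3),-(p-5),\dots,p-3$, and we are done.

So suppose that $p+2\leq n\leq2p-2$. Since $f$ has $t$-weight $-2$, the element $s$ acts on its leading term as $\alpha^{n-p-1}\neq1$. If $s$ has order $r$ modulo $Z(\bG)$, it follows that
\begin{equation}\label{n}
n\geq p+1+(p-1)/r.
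\end{equation}
Note that $C_\bG(s)$ is connected and contains $B$ and $\bX$.

\medskip\noindent\textbf{Step 1}: \emph{$C_\bG(s)$ is not semisimple.} Then $B$ lies in a maximal Levi subgroup, and fixes the derivative $x\in\g$ of the corresponding fundamental coweight. The sum of the images of $x$ over $H/B$ is $H$-fixed, and so is zero. That is,
\[x=-(u-1)^{p-1}wx.\]
As $u$ fixes $x$, this gives $(x,x)=0$. The squared lengths of the fundamental coweights are
\[F_4:\ 2,4,6,12;\qquad E_6:\ \tfrac43,2,\tfrac{10}3,6;\qquad E_7:\ \tfrac32,2,\tfrac72,4,6,\tfrac{15}2,12.\]
So $\bG=E_7$ and $p=7$. Moreover $x$ has degree $0$ and lies in the image of $(u-1)^6$. So $\g_{-12}\neq0$, and $e$ has class $A_6$.

\medskip\noindent\textbf{Step 2}: \emph{$C_\bG(s)$ is semisimple.} Taking $s$-fixed points in $[e,\g_{\geq0}]=\g_{\geq2}$ shows that the labels of $\lambda$ on the diagram of $C_\bG(s)$ are at most $2$. So $n$ is at most the largest weight $n_0$ of a principal $\SL_2$ of $C_\bG(s)$ on $\g/\Lie(C_\bG(s))$.
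\[\begin{array}{c|ccc}
&r=2&r=3&r=4\\\hline
F_4&B_4,\ A_1C_3:\ 10&A_2\tilde A_2:\ 6&A_3\tilde A_1:\ 6\\
E_6&A_1A_5:\ 10&A_2^3:\ 6&\\
E_7&A_1D_6,\ A_7:\ 16&A_2A_5:\ 10&A_1A_3^2:\ 8
\end{array}\]
The table lists $C_\bG(s)$ and $n_0$. Comparison with \eqref{n} leaves only $\bG=E_7$, $p=7$ and $r\leq3$. If $r=2$ then $n=11$, but this weight does not occur for $p=7$. So $r=3$ and $n=n_0=10$. Then $e$ is regular in $A_2A_5$, and has class $E_7(a_5)$.

\medskip\noindent\textbf{Step 3}: \emph{$\bG=E_7$ and $p=7$.} We show that $\g$ has a submodule $L(2)$, and that all such submodules have non-negative degree for one cocharacter. Proposition \ref{git} then finishes the proof. In both cases the leading term of a lowest weight vector $f'$ of such a submodule lies in $\ker(\mathrm{ad}\,e)^3$.

For the class $E_7(a_5)$, the $\bX$-module $\g$ is
\[T(10)^3\oplus T(8)^3\oplus L(6)^5\oplus L(4)\oplus L(2)^3.\]
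So $\deg_\lambda f'\geq-2$, as required. The element $s$ has order $3$ on $\g$, and the multiplicity space of $L(2)$ is self-dual of dimension $3$. It therefore contains an $s$-fixed vector. Thus $L(2)$ is a summand of $\g$ for $B$, and hence for $H$ by the Green correspondence.

For the class $A_6$ we use \eqref{A6}. On $\g$, the element $s$ has order $3$ and we may take it to be $\eta(\alpha)$. So $t$ acts as $\nu(\alpha)$, where $\nu=\lambda+\eta$. The $\nu$-degrees of $\ker(\mathrm{ad}\,e)^3$ are at least $-6$, and $\deg_\nu f'\equiv-2\bmod6$. Hence $\deg_\nu f'\geq-2$, as required.

By \eqref{A6}, $\g$ is projective for $H$ and has a $5$-dimensional space of $B$-fixed vectors. So it is the sum of five Steinberg modules and seven projective covers of $L(2)$ or $L(4)$. If $L(2)$ did not occur, an involution would have trace $-5+7\cdot2=9$ on $\g$. The possible traces are $-7$, $5$ and $25$.
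\end{proof}

\subsection{Larger Fields}
Let $a\geq2$, take the $e_i$ from Lemma \ref{f5}, and put $\varphi(c)=\prod\exp(c^{p^i}e_i)$ for $c\in k$.

\begin{lemma}\label{digit}
Let $V$ be $M$, $M^*$ or $\g$, and let $A_i$ be the largest weight on $V$ of the cocharacter of $e_i$. If $H$ is not Lie imprimitive, then the digits of every proper simple $H$-submodule $W$ of $V$ satisfy
\[r_i\geq\min(p-2,\ 2p-2-A_i).\]
\end{lemma}
\begin{proof}
By twisting, suppose that this fails for $i=a-1$. Put $r=r_{a-1}$, $e=e_{a-1}$, $A=A_{a-1}$ and $Q=q/p$. On $V$, write $\exp(ce)=\sum c^ne^{(n)}$ and
\[\varphi(c)=\exp(c^Qe)\,y(c),\qquad y(c)=\sum c^ny_n.\]
Each $\exp(ce_i)$ has degree at most $2p-2$, so $y$ has degree at most $2Q-2$.

Reduce $\varphi(c)$ modulo $c^q-c$, and let $E$ be the coefficient of $c^Q$. Then
\[E=e+y_Q+e^{(p)}y_{Q-1},\]
and these operators commute. As $y$ is a homomorphism, $y_my_n$ is a multiple of $y_{m+n}$. So $y_Q^2=y_Qy_{Q-1}=0$, and likewise $(e^{(p)})^2=0$. Hence $(E-e)^2=0$.

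Now $E$ is a linear combination of elements of $U$, and acts on $W$ as the raising operator of the last tensor factor. So $E^{r+1}W=0$, and therefore $e^{r+2}W=0$.

Since $r+2<p$, on a summand $T(n)$ of $V$ with $n\geq p$ the kernel of $e^{r+2}$ is the image of $e^{p-r-2}$. Its weights are at least $2(p-r-2)-n$. As $r+2<2p-A$, adding $2p$ to these gives more than $n$. So $e^{(m)}W=0$ for all $m\geq p$, and hence for all $m\geq r+2$.

Thus $\varphi(c)$ has degree at most $(r+1)Q+2Q-2<q$ on $W$. Lemma \ref{poly} shows that $H$ is Lie imprimitive.
\end{proof}

\begin{proposition}\label{p5}
If $p\geq5$, $a\geq2$ and $(\bG,q)\neq(E_7,25)$, then $H$ is Lie imprimitive.
\end{proposition}
\begin{proof}
Suppose not. By Lemma \ref{red}, $M$ or $M^*$ has a simple submodule $W$ with $\dim W\leq\frac12\dim M$. The table of weights and Lemma \ref{digit} show that every simple submodule of $M$ or $M^*$ has all digits at least $(p-1)/2$. The only exception is that, for $E_7$ and $p=7$, a digit may equal $2$. For $F_4$ and $p=5$ the digits are at least $3$. Comparing dimensions leaves three cases.

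\medskip\noindent\textbf{Case $\bG=E_7$, $a=3$, $\dim W=27$}: As $M$ is symplectic, $W$ is totally isotropic, and $W^\perp/W$ is a trivial module of dimension $2$. By Lemma \ref{mods}(1), $W^\perp$ has a trivial submodule. This contradicts the bound on digits.

\medskip\noindent\textbf{Case $\bG=E_6$, $q=25$}: The bottom and top factors of a composition series of $M$ have dimensions in $\{9,15,16,25\}$. So their dimensions are $\{9,9\}$, $\{9,15\}$ or $\{9,16\}$, and the remaining factors have total dimension $9$, $3$ or $2$.

Suppose that some factor has dimension less than $9$. Then one such factor $D$ has odd dimension. It is neither a submodule nor a quotient, so it has a non-split extension with a factor below it and with one above it. By Lemma \ref{mods}(1) both have even dimension. The only possibility is that they have dimension $4$ and $D$ is trivial, contrary to the same lemma.

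So $M$ is a direct sum of three $9$-dimensional modules, and $A_1=6$ by Lemma \ref{digit}. The proof of that lemma gives $e_1^4M=0$. But $e_1^4$ is non-zero on $T(6)$.

\medskip\noindent\textbf{Case $\bG=E_7$, $q=49$}: If $\exp(ce_i)$ has degree at most $5$ on $M$ for some $i$, twist so that $i=1$. Then $\varphi$ has degree at most $35+10<49$, and Lemma \ref{poly} applies. We show that this always happens. In particular, we may assume that $e_0$ and $e_1$ are non-zero.

The factors of $I_0$ have dimensions $3,12,35$, and the first two have a digit at most $1$. If both $e_i$ generate copies of $I_i$, their socles span a totally isotropic subspace of $\g$ of dimension $70$, which is impossible. So $\g$ has a simple submodule with a digit at most $1$. By Lemma \ref{digit} some $e_i$ has a weight at least $11$ on $\g$. After twisting, $e_1$ has class $A_6$.

Use \eqref{A6} for $e_1$, with $t$ acting on $\g$ as $\lambda(\alpha^7)\eta(\beta)$. The vector $e_0$ lies in $\g^{e_1}$. Its components have $(\lambda,\eta)$-degrees $(i,j)$ with $i,j$ even, $0\leq i\leq12$, $|j|\leq4$ and $\alpha^{7i}\beta^j=\alpha^2$. We have $i\neq2$, since $\g^{e_1}_2=ke_1$.

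If $i=0$ does not occur then $e_0\in\g_{\geq4}$, and $\exp(ce_0)$ has degree at most $20/4=5$ on $M$. If it does occur, we may assume that $(0,2)$ does, so $\beta^2=\alpha^2$. Then $7i+j\equiv2\bmod48$, whose only solution in our range is $(0,2)$. So $e_0$ has $\eta$-degree $2$, and $\exp(ce_0)$ has degree at most $3$ on $M$.
\end{proof}

\section{Strong Imprimitivity}\label{s:end}

We have shown that $H$ is Lie imprimitive unless $(\bG,q)=(E_7,25)$, and that it is strongly imprimitive if $q=7$. The next proposition therefore completes the proof of Theorem \ref{alg}.

\begin{proposition}
If $q\neq7$ and $H$ is Lie imprimitive, then $H$ is strongly imprimitive.
\end{proposition}
\begin{proof}
\textbf{Step 1}: \emph{Reduction to a connected overgroup.} By Theorem \ref{known}(2), either $H$ lies in a proper connected subgroup, or it normalizes a maximal torus and $\PSL_2(q)$ embeds in the Weyl group. In the second case $q\in\{4,5,8,9\}$ and $\bG\neq F_4$. Also $H$ fixes no non-zero cocharacter of the torus, as it is $\bG$-irreducible.

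The rational character degrees of $\mathrm{Alt}(5)$ and $\mathrm{Alt}(6)$ exclude these groups, except for $\mathrm{Alt}(5)$ in $W(E_6)$. But every $\mathrm{Alt}(5)$ there lies in $W(D_5)$ or $W(A_5)$ \cite{At}, and so fixes a cocharacter.

Thus $q=8$ and $\bG=E_7$. Elements of order $3$ and $7$ in $H$ have $1$-dimensional fixed spaces on the reflection representation. So they do not lie in a root stabilizer $W(D_6)$. Hence the stabilizer in $H$ of a root is a $2$-group, and acts trivially on its root space. The sum of an orbit of root vectors is $H$-fixed, and Lemma \ref{fix} applies.

\medskip\noindent\textbf{Step 2}: \emph{Reduction to an $A_1$.} Let $\bX<\bG$ be a minimal connected subgroup containing $H$. It is semisimple. The image of $H$ in each simple adjoint quotient of $\bX$ is irreducible and lies in no proper connected subgroup. Such a quotient is not $F_4$ or $E_6$, by Sections \ref{s:2} to \ref{s:5} and Step 1. So it is $A_1$, by Theorem \ref{known}(4). Then $H$ lies in a diagonal $A_1$ of $\bX$, and by minimality $\bX$ has type $A_1$.

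\medskip\noindent\textbf{Step 3}: \emph{$p=2$.} By Theorem \ref{known}(5), $H$ lies in $B_4$ or $A_1D_6$. These subgroups fix a non-zero vector of the kind required by Lemma \ref{fix}, coming from their centre $\mu_2$ in the adjoint group. For $B_4$ it is the derivative of the coroot of a short root.

\medskip\noindent\textbf{Step 4}: \emph{$p=3$.} Let $C$ be the centralizer of $H$ in the group of algebraic automorphisms of $\bG$. By Theorem \ref{known}(5), $C$ contains an involution. As $H$ is $\bG$-irreducible, $C$ is finite, and its inner elements are semisimple with semisimple connected centralizer. Their orders are at most $4$ and prime to $3$, so $C$ is a $2$-group.

The fixed points of an involutory automorphism of a connected semisimple group have abelian component group \cite{Stg}. Since $H$ is perfect, applying this to generators of $A=\Omega_1(Z(C))$ in turn gives $H\leq C_\bG(A)^\circ$. This subgroup is proper and $\Gamma$-stable.

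\medskip\noindent\textbf{Step 5}: \emph{$p\geq5$.} By Step 2, $\rho$ extends to a homomorphism $\Phi:\SL_2\to\bG$. Choose $\Phi$ so that its restriction to the diagonal torus is a cocharacter of least length. Write $\Phi=\prod\phi_i\circ F^{n_i}$ as in Theorem \ref{known}(6).

The cocharacters of the commuting $\phi_i$ are orthogonal. If some $n_i\geq a$, replacing it by $n_i-a$ would give a shorter extension. So all $n_i<a$. By the uniqueness in Lemma \ref{f5}, the non-trivial groups $\exp(ke_j)$ are root subgroups of the $\phi_i(\SL_2)$. Their $H$-conjugates generate $\prod\phi_i(\SL_2)$. This subgroup is proper and contains $H$, and it is $\Gamma$-stable by Lemma \ref{f5}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\sigma$ be the Frobenius map defining $G$, and lift the given $\PSL_2(p^a)$ to a subgroup $H$ of $\bG$. The group $\Gamma$ contains $\sigma$ and extensions to $\bG$ of all elements of the maximal subgroup. Outside case (4), Theorem \ref{alg} gives a proper positive-dimensional subgroup stable under all of these. Theorem \ref{known}(3) now gives (1), (2) or (3).
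\end{proof}

\end{document}
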